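\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}

\newcommand{\BC}{\mathbb C}
\newcommand{\BN}{\mathbb N}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\CA}{\mathcal A}
\newcommand{\CD}{\mathcal D}
\newcommand{\CF}{\mathcal F}
\newcommand{\CI}{\mathcal I}
\newcommand{\CS}{\mathcal S}
\newcommand{\CV}{\mathcal V}
\newcommand{\CY}{\mathcal Y}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ud}{{\underline d}}
\newcommand{\um}{{\underline\mu}}
\newcommand{\Zd}{\mathfrak Z_{\ud}}
\newcommand{\Yd}{\CY_{\ud}^{\um}}
\newcommand{\hY}{\widehat{\CY}_\beta}
\newcommand{\hS}{\widehat{\CS}_\beta}
\newcommand{\tE}{\widetilde E}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title[Quantized Zastava as a truncated Yangian]
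{Quantized Drinfeld Zastava in type $A$\\ as a truncated affine Yangian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Finkelberg and Rybnikov quantized the Zastava space of
$\widehat{\mathfrak{sl}}_n$ by Hamiltonian reduction. They showed that the
resulting algebra is generically a quotient of the affine Borel Yangian $\hY$,
and conjectured generators for the kernel. We decide this conjecture for all
$n\ge2$, all degrees and all parameters. It is true unless $\beta=\pm n/2$ and
all components of the degree are positive. In that case both the surjectivity
and the description of the kernel fail. Once a single generator is adjoined to
the shuffle realization of the Yangian, the statement holds without exceptions,
and it also holds in the classical limit.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{}
The Drinfeld Zastava space of $\widehat{\mathfrak{sl}}_n$ of degree
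$\ud=(d_0,\ldots,d_{n-1})$ is the affine chainsaw quiver variety $\Zd$,
see~\cite{FR,BF}. In~\cite{FR} Finkelberg and Rybnikov present $\Zd$ as a
Hamiltonian reduction and obtain a family of quantizations $\Yd$,
$\um\in\BC^n$, of its coordinate ring. They construct a homomorphism from the
affine Borel Yangian
$$\varphi:\ \hY\to\Yd,\qquad \beta=\sum_l(d_l+\mu_l),$$
and their main result about it is surjectivity for generic $\um$. The Cartan
subalgebra of $\hY$ is generated by the coefficients of series
$A_l(u)=u^{d_l}+\ldots$, and $\varphi$ takes these series to polynomials.
Let $J_\ud$ be the two-sided ideal generated by the coefficients of the negative
powers of $u$. Conjecture~4.15 of~\cite{FR} asserts that $\Yd=\hY/J_\ud$ when
$\sum\mu_l\ne0$. Conjecture~4.12 is its analogue in the finite case $d_0=0$.

\subsection{}
We find the exact range in which this holds (Theorem~\ref{main}).
\emph{The map $\hY/J_\ud\to\Yd$ is an isomorphism if $\beta\ne\pm n/2$, or if
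some $d_l$ is zero. In the remaining cases it is neither injective nor
surjective.}

The value $\um=0$ is never among the exceptions. So we get generators and
relations for the undeformed quantization $\CY_\ud$, which the conjecture left
out. The theorem also corrects the range ``$\sum\mu_l\ne0$'' stated
in~\cite[Corollary~3.36, Proposition~4.14]{FR}. That range was carried over from
the Poisson algebra, whereas after quantization there are two exceptional values,
$\sum\mu_l=-\sum d_l\pm n/2$.

The exceptions disappear if $\hY$ is replaced by an extended shuffle algebra
$\hS$. This algebra is generated by the image of $\hY$ and one more element, and
it is isomorphic to $\hY$ for $\beta\neq\pm n/2$. We prove in Theorem~\ref{all}
that \emph{$\Yd=\hS/J_\ud$ for all $\ud$ and $\um$, and that $\BC[\Zd]$ is the
quotient of $\gr\hS$ by the Poisson ideal with the same generators.} At the two
exceptional values $\hS$ is an explicit algebra of polynomials, but we do not
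give defining relations for it.

\subsection{}
Here is what was known. The finite case follows from~\cite{KWWY} together with
the reducedness theorem of~\cite{KMWY}; our result is new when all $d_l$ are
positive. Later work on the affine case concerns another quantization, defined
through Coulomb branches~\cite{BFN}. Weekes~\cite{W} proved that it is a quotient
of the Borel Yangian for simple quivers with undeformed edges, which here means
$n\ge3$ and $\beta=0$. Muthiah and Weekes~\cite{MW} and Jindal and
Negu\c t~\cite{JN} related it to a shuffle algebra, and proved generation in
degree one after a localization of the parameters. In our notation the
assumption of~\cite{JN} excludes all rational $\beta$ with $|\beta|\ge n/2$, and
so excludes $\um=0$. It is shown in~\cite{MW} that the kernel of the map from the
extended shuffle algebra is generated by the fundamental monopole operators, of
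all weights, which it contains. We show that those of weight zero suffice.
For comparisons of affine Yangians with shuffle and Hall algebras
see~\cite{BT,YZ,DPSSV}.

Several of our tools are borrowed. Shuffle algebras are due to Feigin and
Odesskii~\cite{FO}, and their filtration by specializations is used
in~\cite{FHHSY,N,JN}. The difference operators come from~\cite{GKLO}, and their
shuffle description from~\cite{FT,FrT,T}. Lemma~\ref{lead} and
Proposition~\ref{fmo} are versions of results of~\cite{JN,MW}. We prove them
because we need them at every numerical value of $\beta$. The injectivity
argument in Proposition~\ref{iso} is modelled on the use of $\mathfrak{sl}_2$ in
the theorems of Serre and of Gabber and Kac~\cite{GK}.

\subsection{}
The main step is a residue formula for commutators (Lemma~\ref{res}). It shows
that certain rational functions $h_j(z)$, one for each vertex of the quiver,
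become polynomials modulo any obstruction to surjectivity. But the coefficient
of $z^{-2}$ in their product is a nonzero multiple of $n^2-4\beta^2$. The same
coefficient controls the relations of the Yangian and the truncation ideal.
This is carried out in Sections~\ref{shuffle} and~\ref{yang}.
Section~\ref{compare} realizes $\Yd$ by difference operators, and
Section~\ref{proofs} finishes the proofs.

\section{Hamiltonian reduction and the Borel Yangian}

\subsection{Notation}
Let $n\ge2$. The elements of $I=\BZ/n\BZ$ are called colors. We fix
$\ud\in\BN^I$ and $\um\in\BC^I$, and put
$$\beta=\sum_{l\in I}(d_l+\mu_l),\qquad t_1=\frac12-\frac\beta n,\qquad
t_2=\frac12+\frac\beta n .$$
We call $\beta$ \emph{exceptional} if $t_1t_2=0$, that is if $\beta=\pm n/2$.
For $k,l\in I$ let
$$\zeta_{kl}(z)=\Big(\frac{z+1}z\Big)^{\delta_{k,l}}(z-t_1)^{\delta_{k+1,l}}
(t_2-z)^{\delta_{k-1,l}}.$$
Let $\alpha_l$ be the standard basis of $\BZ^I$, and $\delta=\sum\alpha_l$. For
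$m\in\BN^I$ put $|m|=\sum m_l$ and $c_j(m)=2m_j-m_{j-1}-m_{j+1}$. Let $\Lambda_m$
be the ring of polynomials in the variables $x_{l,r}$, $1\le r\le m_l$, which are
symmetric in each color $l$. We write $P_l(u)=\prod_r(u-x_{l,r})\in\Lambda_m[u]$,
the weight $m$ being clear from the context.

Rational functions of $u$ or $z$ are expanded at infinity, and $[z^{-1}]$ denotes
the coefficient of $z^{-1}$. The \emph{polar coefficients} of a series are those
of the negative powers of the variable.

\subsection{The quantized Zastava space}
\label{qz}
We recall the construction of~\cite[3.26, 3.33]{FR}. The Lie algebra $\fa_l$ has
a basis formed by the entries of two square matrices $E_l$, $E'_{l+1}$ of sizes
$d_l$, $d_{l+1}$, a column $q_l$, a row $p_{l+1}$, and a $d_l\times d_{l+1}$
matrix $B_l$. We drop the colors to describe the bracket. The entries of $E$ and
$E'$ are the matrix units of two commuting general linear Lie algebras. The
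entries of $q,p,B$ span an ideal whose only nonzero brackets are
$[q_i,p_j]=B_{ij}$. Finally,
$$[E_{ij},q_k]=\delta_{jk}q_i,\qquad [E'_{ij},p_k]=-\delta_{ik}p_j,\qquad
[E_{ij},p_k]=[E'_{ij},q_k]=0.$$
Let $U=U(\bigoplus_l\fa_l)$ and $G=\prod_lGL(d_l)$. Let $R\subset U$ be spanned
by the elements
\begin{equation}
\label{R}
(E_lB_l+B_lE'_{l+1})_{ij}+\tfrac12(q_{l,i}\,p_{l+1,j}+p_{l+1,j}\,q_{l,i}).
\end{equation}
(We have placed the indices so that $R$ is $G$-stable. A different order of the
factors would only shift $\beta$.) The ideal $UR$ is two-sided. The algebra $\Yd$
consists of the $G$-invariants in the quotient of $U/UR$ by the left ideal
generated by the entries of all $E_l+E'_l-\mu_l$. It is graded by $\BN^I$: the
entries of $q_l$ and $B_l$ have weight $\alpha_l$, and the other generators have
weight $0$.

We use two results of~\cite{FR}. First, the scheme
$$\Zd=\{(E_l,B_l,p_l,q_l)_{l\in I}:\ E_lB_l-B_lE_{l+1}+q_lp_{l+1}=0\}/\!/G$$
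is reduced and irreducible (Theorem~2.7 there). Second, the PBW filtration
satisfies $\gr\Yd=\BC[\Zd]$ for every $\um$ (Proposition~3.28 and 3.33 there).

\subsection{The affine Borel Yangian}
Let $\CF$ be the free algebra on generators $e_{l,r}$ ($l\in I$, $r\in\BN$) of
weight $\alpha_l$. Define $e_l(\phi)$, $\phi\in\BC[x]$, by linearity from
$e_l(x^r)=e_{l,r}$. For a fixed sequence of colors we identify
$e_{l_1,r_1}\cdots e_{l_N,r_N}$ with $x_1^{r_1}\cdots x_N^{r_N}$, where $x_a$ has
color $l_a$. Then $\Lambda_m$ acts on the weight space $\CF_m$ by multiplication.
We denote this action by a dot. The power sums $\sum_rx_{l,r}^k$ act by
derivations of $\CF$.

Let $\CY^+=\CF/\CI$, where $\CI$ is the smallest two-sided ideal which is stable
under this action and contains
\begin{gather}
[e_{l,1},e_{l,0}]-e_{l,0}^2,\label{Y1}\\
\zeta_{lk}(x_{l,1}-x_{k,1})\cdot e_{k,0}e_{l,0}
-\zeta_{kl}(x_{k,1}-x_{l,1})\cdot e_{l,0}e_{k,0}\qquad(k\ne l),\label{Y2}\\
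\begin{cases}
[e_{l,0},[e_{l,0},e_{l\pm1,0}]]&\text{if }n\ge3,\\
[e_{l,1},[e_{l,0},e_{l+1,0}]]-[e_{l,0},[e_{l,0},e_{l+1,1}]]&\text{if }n=2.
\end{cases}\label{Y3}
\end{gather}
Let $\CY^0$ be the polynomial ring in the coefficients of the series
$A_l(u)=u^{d_l}+\sum_{r\ge0}A_{l,r}u^{d_l-r-1}$. The algebra $\hY$ is
$\CY^0\otimes\CY^+$ with the commutation rule
\begin{equation}
\label{Y0}
F\,A_l(u)=A_l(u)\Big(\frac{P_l(u+1)}{P_l(u)}\cdot F\Big).
\end{equation}
The coefficient of $u^{-k-1}$ in $\log\frac{u+1-x}{u-x}$ is monic of degree $k$
in $x$. So suitable linear combinations $H_{l,k}$ of the first $k+1$ coefficients
of $\log(u^{-d_l}A_l(u))$ generate $\CY^0$ freely, and~\eqref{Y0} is equivalent to
\begin{equation}
\label{H}
[H_{l,k},F]=\Big(\sum_rx_{l,r}^k\Big)\cdot F .
\end{equation}

For $n\ge3$ the $\Lambda_m$-multiples of~\eqref{Y1}--\eqref{Y3} are the usual
quadratic and Serre relations, and $\hY$ is the algebra of~\cite[4.5]{FR}. The
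series used there are $\mathbf x_k^+(u)=e_k\big((u+k\beta/n-x)^{-1}\big)$ and
$\mathbf A_k(u)=A_k(u+k\beta/n-\frac12)$, $k\in\BZ$. The relations in $\Yd$ are
derived in~\cite{FR} only for $n\ge3$. For relations of the kind we impose when
$n=2$, compare~\cite{BT,DPSSV}.

We denote by $J_\ud$ the two-sided ideal generated by the polar coefficients
$A_{l,r}$, $r\ge d_l$. (The inequality is printed as $r>d_l$ in~\cite{FR}; the
intended condition is that $A_l(u)$ be a polynomial.)

\subsection{The homomorphism $\varphi$}
Define $s_l$ by $s_0=0$ and $s_l-s_{l+1}=d_{l+1}+\mu_{l+1}-\beta/n$. Put
$$\tE_l=E_l+s_l,\qquad \tE'_l=d_l+\mu_l+s_l-E'_l,\qquad
b_l(\phi)=p_l\,\phi(\tE_l)\,q_l .$$
Let $D_l(u)$ be the Capelli polynomial of $\tE_l$. Its coefficients are the central
elements of $U(\mathfrak{gl}_{d_l})$ for which $D_l(u)$ acts on the irreducible
module $L_\lambda$ by $\prod_r(u-s_l-\lambda_r-d_l+r)$. For $n\ge3$ the next
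statement is due to Finkelberg and Rybnikov. We check it because the value of
$\beta$ matters to us.

\begin{prop}
\label{phi}
The formulas $A_l(u)\mapsto D_l(u)$, $e_l(\phi)\mapsto b_l(\phi)$ define a
homomorphism $\varphi:\hY\to\Yd$. It vanishes on $J_\ud$.
\end{prop}

\begin{proof}
Let $v$ be a column with entries in $U(\fa_l)$ such that
$[E_{l,ij},v_k]=\delta_{jk}v_i$. Then $E_lv$ has the same property, and
\begin{equation}
\label{capelli}
v\,D_l(u)=D_l(u)\,\frac{u+1-\tE_l}{u-\tE_l}\,v,\qquad \tE_lv\equiv\tE'_lv .
\end{equation}
The first identity is classical. It can be tested on vector operators
$v:L_{\lambda-\epsilon_r}\to L_\lambda$, for which $[\Tr E_l^2,v]=(2E_l-d_l)v$
gives $E_lv=(\lambda_r+d_l-r)v$. The second holds modulo the left ideal
of~\ref{qz}, because $(E_lv)_i=\sum_jv_jE_{l,ij}+d_lv_i$ and the entries of
$E'_l$ commute with those of $v$.

The first identity gives~\eqref{Y0}. By~\eqref{H} it remains to check that the
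elements \eqref{Y1}--\eqref{Y3} themselves go to zero. For~\eqref{Y1} this is
the equality $[p_lE_lq_l,p_lq_l]=(p_lq_l)^2$. For non-adjacent colors
\eqref{Y2} is clear. For adjacent colors we rewrite~\eqref{R} as
\begin{equation}
\label{qp}
\begin{aligned}
q_{l,i}\,p_{l+1,j}&=-(\tE_lB_l-B_l\tE'_{l+1}-t_1B_l)_{ij},\\
p_{l+1,j}\,q_{l,i}&=-(\tE_lB_l-B_l\tE'_{l+1}+t_2B_l)_{ij}.
\end{aligned}
\end{equation}
Define a linear map $\tau:\BC[x,y]\to\Yd$ by
$$\tau(\phi(x)\psi(y))=\begin{cases}
-p_l\,\phi(\tE_l)B_l\,\psi(\tE'_{l+1})\,q_{l+1}&\text{if }n\ge3,\\
\Tr\big(\phi(\tE_l)B_l\,\psi(\tE'_{l+1})B_{l+1}\big)&\text{if }n=2.
\end{cases}$$
By~\eqref{capelli} we have $b_{l+1}(\psi)=p_{l+1}\psi(\tE'_{l+1})q_{l+1}$. So
\eqref{capelli} and~\eqref{qp} give
\begin{align*}
b_l(\phi)b_{l+1}(\psi)&=\tau\big(\phi(x)\psi(y)\zeta_{l,l+1}(x-y)\big),\\
b_{l+1}(\psi)b_l(\phi)&=\tau\big(\phi(x)\psi(y)\zeta_{l+1,l}(y-x)\big).
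\end{align*}
This proves~\eqref{Y2}. Next, $\tau(1)$ visibly commutes with $b_l(1)$ and
$b_{l+1}(1)$. If $n\ge3$, then $[b_l(1),b_{l+1}(1)]=-\tau(1)$, and~\eqref{Y3}
follows. If $n=2$, the image of~\eqref{Y3} is
$$[b_l(x),\tau(2(x-y))]-[b_l(1),\tau(2(x-y)y)].$$
By~\eqref{capelli}, the rule~\eqref{H} applies to the values of $\tau$. Hence
this element is obtained from $[b_l(1),\tau(1)]=0$ by the combination of
commutators with the $H$'s which corresponds to
$2(x_{l,1}-x_{l+1,1})(x_{l,2}-x_{l+1,1})$.
\end{proof}

\begin{thm}
\label{main}
Let $n\ge2$, and let $\bar\varphi:\hY/J_\ud\to\Yd$ be induced by $\varphi$.

a) If $\beta\ne\pm n/2$, or if some $d_l$ is zero, then $\bar\varphi$ is an
isomorphism. In particular, this is so for $\um=0$ and every $\ud$.

b) If $\beta=\pm n/2$ and all $d_l$ are positive, then $\bar\varphi$ is neither
injective nor surjective.
\end{thm}

The proof will be completed in~\ref{proofa} and~\ref{proofb}.

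\section{A shuffle approach to quantized Zastava}
\label{shuffle}

In this section $\beta$ is arbitrary.

\subsection{The shuffle algebra}
For colored sets of variables $X',X''$ let $\zeta(X',X'')$ be the product of
$\zeta_{kl}(x'-x'')$ over $x'\in X'$, $x''\in X''$, where $k,l$ are the colors of
$x',x''$. The space $\CV=\bigoplus_m\Lambda_m$ is an associative algebra under
$$(F*F')(X)=\sum_{X=X'\sqcup X''}F(X')F'(X'')\,\zeta(X',X'').$$
Multiplication by a power sum is a derivation of $\CV$. Put
$$K_m=\prod_l\prod_{r\ne s}(x_{l,r}-x_{l,s}+1)\in\Lambda_m .$$
Let $\CS\subset\CV$ be the subalgebra generated by all $K_mf$, $f\in\Lambda_m$.
Each weight space $\CS_m$ is an ideal of $\Lambda_m$. We set
$\hS=\CY^0\otimes\CS$ with the commutation rule~\eqref{Y0}, and define
$J_\ud\subset\hS$ by the same generators as before. We also write $e_l(\phi)$ for
$\phi(x_{l,1})\in\CS_{\alpha_l}$.

For a given weight $m$ put
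$$h_j(z)=\frac{P_{j+1}(z-t_1)\,P_{j-1}(z-t_2)}{P_j(z)\,P_j(z-1)}
=z^{-c_j(m)}+\ldots\ \in\Lambda_m((z^{-1})).$$
Since $t_1+t_2=1$, we have
\begin{equation}
\label{prod}
h(z):=\prod_{j\in I}h_j(z)=\prod_{l,r}\Big(1+\frac{t_1t_2}{(z-x_{l,r})(z-x_{l,r}-1)}\Big)
=1+|m|\,t_1t_2\,z^{-2}+\ldots
\end{equation}

\begin{lem}
\label{res}
Let $m_j>0$, $\phi\in\BC[x]$ and $\phi^+(x)=\phi(x+1)$. Then
$$e_j(\phi)*K_{m-\alpha_j}-K_{m-\alpha_j}*e_j(\phi^+)
=(-1)^{m_{j-1}+m_j}K_m\,[z^{-1}]\big(\phi(z)h_j(z)\big).$$
\end{lem}

\begin{proof}
Divide by $(-1)^{m_{j-1}+m_j}K_m$. The two products become
$$\sum_x\frac{\phi(x)P_{j+1}(x-t_1)P_{j-1}(x-t_2)}{P_j'(x)P_j(x-1)}
\quad\text{and}\quad
-\sum_x\frac{\phi(x+1)P_{j+1}(x+t_2)P_{j-1}(x+t_1)}{P'_j(x)P_j(x+1)},$$
where $x$ runs over the variables of color $j$. Their difference is the sum of
the residues of $\phi h_j$ at all the points $z=x$ and $z=x+1$.
\end{proof}

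The homomorphism $\pi:\CF\to\CS$, $e_l(\phi)\mapsto e_l(\phi)$, is
$\Lambda_m$-linear in weight $m$, and it kills~\eqref{Y1} and~\eqref{Y2}. By the
lemma, $K_{\alpha_l+\alpha_{l+1}}$ commutes with $e_{l,0}$ and $e_{l+1,0}$, since
the relevant $h_j$ is $O(z^{-2})$. So $\pi$ kills~\eqref{Y3} by the argument of
Proposition~\ref{phi}, with $\tau(g)=g\in\CS_{\alpha_l+\alpha_{l+1}}$. We obtain
$\pi:\CY^+\to\CS$ and $\pi:\hY\to\hS$.

\subsection{Difference operators}
Let $\CD$ be the algebra generated by the rational functions of $w_{l,r}$
($l\in I$, $1\le r\le d_l$) and by commuting operators $T_{l,r}$, where
$T_{l,r}$ shifts $w_{l,r}$ to $w_{l,r}-1$. Put
$$y_{l,r}=\frac{\prod_s(w_{l,r}-w_{l+1,s}-t_1)}{\prod_{s\ne r}(w_{l,r}-w_{l,s})}\,T_{l,r}.$$
For $(k,r)\ne(l,s)$ one has
\begin{equation}
\label{yy}
\zeta_{kl}(w_{k,r}-w_{l,s})^{-1}y_{k,r}y_{l,s}=
\zeta_{lk}(w_{l,s}-w_{k,r})^{-1}y_{l,s}y_{k,r}.
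\end{equation}
For a tuple $\nu=(\nu_{l,r})$ of nonnegative integers let $X_\nu$ be the union of
the \emph{strings} $w_{l,r},w_{l,r}-1,\ldots,w_{l,r}-\nu_{l,r}+1$, such a string
having color $l$. For $F\in\CV$ of the same weight as $X_\nu$ put
$F[\nu]=F(X_\nu)$. List $X_\nu$ as $\xi_1,\ldots,\xi_N$, keeping the order within
each string, and set
$$y^{[\nu]}=\prod_{a<b}\zeta(\xi_a,\xi_b)^{-1}\ y_{\xi_1}\cdots y_{\xi_N},$$
where $y_\xi=y_{l,r}$ if $\xi$ lies in the string of $w_{l,r}$. This is a nonzero
rational multiple of $T^\nu$, and by~\eqref{yy} it does not depend on the list.
Define
$$\Phi(F)=\sum_\nu F[\nu]\,y^{[\nu]},\qquad \Phi(A_l(u))=\prod_r(u-w_{l,r}).$$
Since $\zeta_{ll}(-1)=0$, a splitting $X_\nu=X'\sqcup X''$ contributes to
$(F*F')[\nu]$ only if $X'$ consists of initial segments of the strings. Hence
$\Phi(F*F')=\Phi(F)\Phi(F')$. The rule~\eqref{Y0} holds because
$P_l(u+1)/P_l(u)$ telescopes along strings. So we have a homomorphism
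$\Phi:\hS\to\CD$. Let $\CA_\ud$ be its image.

We have $K_m[\nu]=0$ if some $\nu_{l,r}\ge2$. Therefore
\begin{equation}
\label{mono}
\Phi(K_mf)=\sum_\Gamma f(w_\Gamma)\prod_l\prod_{r\in\Gamma_l}
\frac{\prod_{s\notin\Gamma_{l+1}}(w_{l,r}-w_{l+1,s}-t_1)}
{\prod_{s\notin\Gamma_l}(w_{l,r}-w_{l,s})}\ T^\Gamma,
\end{equation}
where $\Gamma_l$ runs over the $m_l$-element subsets of $\{1,\ldots,d_l\}$. These
are the fundamental monopole operators of~\cite{BFN,MW}.

We filter $\hS$ by $\deg A_{l,r}=r+1$ and
$$\deg F=\deg_xF+2|m|-\sum_lm_lm_{l+1}\qquad(F\in\CS_m),$$
where $\deg_x$ is the degree of a polynomial. The functions $\zeta_{kl}(z)$ and
$\zeta_{lk}(-z)$ have the same leading term. Together with~\eqref{Y0} this shows
that commutators lower the degree, so $\gr\hS$ is a Poisson algebra. Finally, put
$\Pi_l=B_lB_{l+1}\cdots B_{l+n-1}$, and let $\sigma_k\in\Yd$ be the trace of the
$k$-th exterior power of $\Pi_0$.

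\begin{thm}
\label{all}
Let $n\ge2$, and let $\ud$ and $\um$ be arbitrary.

a) The algebra $\hS$ is generated by $\pi(\hY)$ and $K_\delta$. The map
$\pi:\hY\to\hS$ is an isomorphism if and only if $\beta\ne\pm n/2$.

b) There is a surjection $\widehat\varphi:\hS\to\Yd$ with
$\widehat\varphi\pi=\varphi$ and $\widehat\varphi(K_{k\delta})=(-1)^{nk}\sigma_k$.
Both $\widehat\varphi$ and $\Phi$ have kernel $J_\ud$. Thus
$\Yd\simeq\hS/J_\ud\simeq\CA_\ud$.

c) The map $\gr\widehat\varphi:\gr\hS\to\BC[\Zd]$ is surjective. Its kernel is the
Poisson ideal generated by the symbols of $A_{l,r}$, $r\ge d_l$.
\end{thm}

This is proved in~\ref{proofall}. In the rest of this section we find a first,
larger, set of generators for $\Ker\Phi$.

\subsection{Leading terms}
\label{ordered}
Let $\lambda=(\lambda_{l,r})$ be an $I$-tuple of partitions of sizes $m_l$. Let
$m^1\ge\ldots\ge m^k$ be its columns, so that $m^j_l=\#\{r:\lambda_{l,r}\ge j\}$.
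For $F\in\Lambda_m$ the specialization $F[\lambda]$ is a polynomial in $w_{l,r}$,
$r\le m_l^1$, defined whatever $\ud$ is. It lies in the ring $\Lambda_\lambda$ of
polynomials invariant under the permutations of strings of equal color and
length. We order the tuples $\lambda$ by dominance in each color. For the least
of them $F[\lambda]$ is $F$ itself.

Put $N_\lambda=K_{m^1}*\cdots*K_{m^k}$, and let $F=K_{m^1}f_1*\cdots*K_{m^k}f_k$.
In a nonzero term of $F[\nu]$ the successive elements of a string go to factors
with strictly increasing numbers. So in each color the terms are indexed by
matrices of zeros and ones with row sums $\nu_{l,r}$ and column sums $m^j_l$.
There are no such matrices unless $\nu\le\lambda$, and there is exactly one if
$\nu=\lambda$. Thus $N_\lambda[\lambda]$ is a single nonzero product, and
\begin{equation}
\label{lt}
F[\nu]=0\ \text{ for }\nu\not\le\lambda,\qquad
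F[\lambda]=N_\lambda[\lambda]\prod_{j=1}^kf_j\big(w_{l,r}-j+1:\ r\le m^j_l\big).
\end{equation}
The ring $\Lambda_\lambda$ is generated by differences of power sums over these
nested sets of variables. Hence each $g\in\Lambda_\lambda$ is a sum of products
$\prod f_j$ as in~\eqref{lt}, with $f_j$ homogeneous and
$\sum\deg_x f_j\le\deg g$.

\begin{lem}
\label{lead}
If $F\in\CS_m$ and $F[\nu]=0$ for all $\nu>\lambda$, then
$F[\lambda]\in N_\lambda[\lambda]\Lambda_\lambda$.
\end{lem}

\begin{proof}
Write $N_\lambda[\lambda]=LL'$, where $L$ collects the factors involving one
color and $L'$ those involving two. Take two strings of the same color, of
lengths $a\ge b$. For exactly $2b$ integer values of $w_{l,r}-w_{l,s}$ their
union is a string of length greater than $a$. Replacing the two strings by their
union and intersection, we see that $X_\lambda$ is then a specialization of some
$X_\nu$ with $\nu>\lambda$. So the corresponding $2b$ linear forms divide both
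$F[\lambda]$ and $L$. The total number of these forms is
$\sum_j\deg_xK_{m^j}=\deg L$. Hence $L$ divides $F[\lambda]$.

To deal with $L'$ we use $\Phi$ for $\ud=m^1$. Let $O$ be the localization of
$\BC[w]$ at all $w_{l,r}-w_{l,s}+j$ with $r\ne s$, $j\in\BZ$, and put
$$\varepsilon_\nu=\prod_{l,r,s}\ \prod_{0\le j<\nu_{l,r}-\nu_{l+1,s}}
(w_{l,r}-w_{l+1,s}-t_1-j).$$
For any integers $a,b$ the polynomial
$\prod_{0\le j<a}(z-j)\prod_{a\le j<a+b}(z-j)$ is divisible by
$\prod_{0\le j<a+b}(z-j)$, with equality if $ab\ge0$. So
$\bigoplus_\nu O\varepsilon_\nu T^\nu$ is a subalgebra of $\CD$.
By~\eqref{mono} it contains $\Phi(F)$. The coefficient of $T^\lambda$ in
$\Phi(N_\lambda)$ comes from a single chain of nested subsets $\Gamma$, so it is
$\varepsilon_\lambda$ times a unit of $O$. Hence
$F[\lambda]/N_\lambda[\lambda]\in O$. The denominator of this ratio also divides
$L'$, so the ratio is a polynomial. It is clearly invariant.
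\end{proof}

For $i\in I$ and $F\in\CS_m[u]$ define the series
$$\langle F\rangle_i=A_i(u)\,\big(P_i(u)^{-1}F\big)\in\hS((u^{-1})).$$
For example, $\langle K_0\rangle_i=A_i(u)$. By~\eqref{Y0}, for $F'\in\CS$ we have
\begin{equation}
\label{lr}
F'\langle F\rangle_i=\big\langle(P_i(u+1)F')*F\big\rangle_i,\qquad
\langle F\rangle_iF'=\big\langle F*(P_i(u)F')\big\rangle_i .
\end{equation}
So Lemma~\ref{res}, applied to $\phi(x)(u+1-x)^{\delta_{ij}}$, gives
\begin{equation}
\label{key}
e_j(\phi)\langle K_{m-\alpha_j}\rangle_i-\langle K_{m-\alpha_j}\rangle_i\,e_j(\phi^+)
=\pm\big\langle K_m\,[z^{-1}]\big(\phi(z)(u+1-z)^{\delta_{ij}}h_j(z)\big)\big\rangle_i .
\end{equation}

\begin{prop}
\label{fmo}
The ideal $\Ker\Phi$ is generated by the polar coefficients of the series
$\langle K_mf\rangle_i$, where $i\in I$, $m\in\BN^I$, $f\in\Lambda_m$. More
precisely, each $Z\in\Ker\Phi$ is a sum of products
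\begin{equation}
\label{gens}
a\ \big([u^{-s}]\langle K_{m^1}f_1\rangle_i\big)\ (K_{m^2}f_2)\cdots(K_{m^k}f_k),
\qquad a\in\CY^0,\ s>0,
\end{equation}
with homogeneous $f_j$, in which the degrees of the factors add up to at most
$\deg Z$.
\end{prop}

\begin{proof}
By~\eqref{mono}, $\Phi\langle K_mf\rangle_i$ is a polynomial in $u$. Conversely,
let $Z\in\CY^0\otimes\CS_m$ be a nonzero element of the kernel. Refine dominance
to a total order, and take the greatest $\lambda$ with $Z[\lambda]\ne0$. By
Lemma~\ref{lead}, $Z[\lambda]=gN_\lambda[\lambda]$ with
$g\in\CY^0\otimes\Lambda_\lambda$.

Let $\mathfrak q\subset\CY^0\otimes\Lambda_\lambda$ be the ideal generated by the
polar coefficients of the series $A_i(u)/\prod_{r\le m^1_i}(u-w_{i,r})$. We claim
that $g\in\mathfrak q$. If $m^1_i>d_i$ for some $i$, then $1\in\mathfrak q$.
Suppose that $m^1\le\ud$. The non-leading coefficients of these series generate
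$\CY^0\otimes\Lambda_\lambda$ freely over $\Lambda_\lambda$. Hence the substitution
$A_i(u)\mapsto\prod_{r\le d_i}(u-w_{i,r})$ embeds the quotient by $\mathfrak q$
into $\BC[w]$. The image of $gN_\lambda[\lambda]$ is the coefficient of
$y^{[\lambda]}$ in $\Phi(Z)=0$. This proves the claim.

By~\eqref{lt} we can now subtract from $Z$ a sum of products~\eqref{gens} so that
$\lambda$ decreases, and conclude by induction. The bound on degrees holds for
three reasons: the generators of $\mathfrak q$ are homogeneous, specialization
does not raise $\deg_x$, and
$\deg N_\lambda[\lambda]+2|m|-\sum_lm_lm_{l+1}=\sum_j\deg K_{m^j}$.
\end{proof}

\section{Yangians}
\label{yang}

In this section we assume that $t_1t_2\ne0$.

\begin{lem}
\label{nilp}
Each derivation $\ad e_{j,0}$ of $\CY^+$ is locally nilpotent.
\end{lem}

\begin{proof}
It is enough to consider the generators. Multiplying~\eqref{Y1} by complete
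symmetric polynomials, we get $[e_{j,r},e_{j,0}]=\sum_{a+b=r-1}e_{j,a}e_{j,b}$.
This settles the color $j$ by induction on $r$. For $n\ge3$ the other colors are
covered by~\eqref{Y2} and~\eqref{Y3}.

Let $n=2$ and $f=e_{j+1,s}$. We work with elements of degree one in the color
$j+1$. On them the variable $y=x_{j+1,1}$ acts, and it commutes with
multiplication by the $e_{j,r}$. Write $e_r=e_j((x-y)^r)$ and
$a\circ b=ab+ba$. Put $g=[e_0,f]$ and $g'=[e_1,f]$. The defining relations give
\begin{gather*}
[e_1,e_0]=e_0^2,\qquad [e_2,e_0]=e_0\circ e_1,\qquad
[e_2,f]+e_1\circ f+t_1t_2\,g=0,\\
[e_1,g]=0,\qquad [e_2,g]+[e_1,g']=0 .
\end{gather*}
The last equality is the previous one multiplied by $x_{j,1}+x_{j,2}-2y$.
Expanding $[e_2,g]$ in it by the Jacobi identity, we find
$$t_1t_2\,[e_0,g]=[e_1,g']+e_0\circ g'+e_0^2\circ f .$$
We also have $[e_0,g']=-e_0\circ g$, whence
$[e_0,[e_1,g']]=-e_0\circ[e_0,g']-e_0^2\circ g$. So the right hand side commutes
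with $e_0$. Therefore $(\ad e_0)^3f=0$.
\end{proof}

\begin{prop}
\label{iso}
The map $\pi:\CY^+\to\CS$ is an isomorphism.
\end{prop}

\begin{proof}
\emph{Surjectivity.} Let $m\ne0$. The polynomials $f$ with $K_mf\in\pi(\CY^+)$
form an ideal of $\Lambda_m$. By induction on $|m|$ and Lemma~\ref{res}, every
$h_j(z)$ is a polynomial modulo this ideal. (If $m_j=0$, it is a polynomial to
begin with.) So the same is true of $h(z)$. By~\eqref{prod} the ideal contains
$|m|t_1t_2$, and hence $1$.

\emph{Injectivity for $|m|=2$.} For $k\ne l$ the polynomials $\zeta_{kl}(z)$ and
$\zeta_{lk}(-z)$ are coprime. So in weight $\alpha_k+\alpha_l$ the kernel of
$\CF\to\CS$ consists of the multiples of~\eqref{Y2}. In weight $2\alpha_l$, a
polynomial $g(x,y)$ lies in the kernel when $g(x,y)(x-y+1)+g(y,x)(x-y-1)=0$. This
means that $g$ is $x-y-1$ times a symmetric polynomial, that is a multiple
of~\eqref{Y1}.

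\emph{Injectivity in general.} Give the variable $z$ the color $j$. In weight
$m$, with set of variables $X$, put
$$\theta_j=\frac{\zeta(z,X)}{\zeta(X,z)}=\frac{h_j(z)}{h_j(z+1)}=1+c_j(m)z^{-1}+\ldots$$
Define $\partial_j:\CF\to\CF((z^{-1}))$ by
$$\partial_je_l(\phi)=\delta_{jl}\phi(z),\qquad
\partial_j(ab)=(\partial_ja)(\theta_j\cdot b)+a\,\partial_jb .$$
The map $F\mapsto F(z,X)/\zeta(X,z)$ on $\CV$ obeys the same two rules, so $\pi$
intertwines it with $\partial_j$. Hence $\partial_j$ preserves $\Ker\pi$. The
ideal $\CI$ is generated in degrees $|m|\le3$, and it coincides with $\Ker\pi$ in
degrees $|m|\le2$. So $\partial_j$ descends to $\CY^+$.

Let $a\in\CY^+_m$ be a nonzero element of $\Ker\pi$ with $|m|$ minimal. Then
$\partial_ja=0$ for all $j$. Put $e=e_{j,0}$. For homogeneous $b$ we have
\begin{equation}
\label{der}
\partial_j[e,b]=(\theta_j-1)\cdot b+e\,\partial_jb-(\partial_jb)(\theta_j\cdot e).
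\end{equation}
By induction on $N\geq1$ this gives
$$\partial_j(\ad e)^Na=N\big(c_j(m)+N-1\big)z^{-1}(\ad e)^{N-1}a+O(z^{-2}).$$
By Lemma~\ref{nilp} there is a least $N_j\ge1$ with $(\ad e)^{N_j}a=0$, and we get
$c_j(m)=1-N_j$. But $\sum_jc_j(m)=0$, so all $N_j$ are equal to $1$. Now
\eqref{der} shows that $\theta_j\cdot a=a$ for all $j$. Thus $a$ is fixed by
$$\prod_j\theta_j=\frac{h(z)}{h(z+1)}=1+2|m|\,t_1t_2\,z^{-3}+\ldots$$
Hence $a=0$, a contradiction.
\end{proof}

\begin{prop}
\label{trunc}
We have $\Ker\Phi=J_\ud$. Hence $\Phi\pi$ induces an isomorphism
$\hY/J_\ud\simeq\CA_\ud$.
\end{prop}

\begin{proof}
Fix $i$. Let $\mathfrak p_m$ be the set of $f\in\Lambda_m[u]$ such that the polar
coefficients of $\langle K_mf\rangle_i$ lie in $J_\ud$. By~\eqref{H} it is an ideal
of $\Lambda_m[u]$. By Proposition~\ref{fmo} we have to show that
$1\in\mathfrak p_m$. For $m=0$ this is the definition of $J_\ud$.

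Let $m\ne0$. By induction and~\eqref{key}, each series
$(u+1-z)^{\delta_{ij}}h_j(z)$ is a polynomial in $z$ modulo $\mathfrak p_m$. Then
so is their product $(u+1-z)h(z)$. By~\eqref{prod}, its coefficient of $z^{-1}$
is the nonzero number $-|m|t_1t_2$.
\end{proof}

\section{Hamiltonian reduction and difference operators}
\label{compare}

\begin{lem}
\label{poisson}
The Poisson algebra $\BC[\Zd]$ is generated by $\Tr E_l^s$, $p_lE_l^sq_l$
$(l\in I$, $s\in\BN)$ and $\Tr\Pi_0$.
\end{lem}

\begin{proof}
Compare~\cite[Propositions~3.17 and~3.35]{FR}. Let $\mathcal P$ be the Poisson
subalgebra generated by these functions. By the first fundamental theorem of
invariant theory, $\BC[\Zd]$ is generated by the traces of closed words in the
$E_l,B_l$ and by the \emph{paths} $p_kWq_l$, where $W$ is a word in the $E_l,B_l$.

The bracket with $\Tr E_l^{s+1}$ is the derivation which inserts $(s+1)E_l^s$ in
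front of $B_l$ and of $q_l$. Also
$\{\Tr E_0\Pi_0,\Tr\Pi_0^k\}=k\Tr\Pi_0^{k+1}$. So $\mathcal P$ contains all
$\Tr E_l^s\Pi_l^k$.

We prove that paths lie in $\mathcal P$ by induction on the number of letters
$B$. First take a path $p_kB_k\cdots B_{l-1}q_l$ with no letters $E$. If
$k\ne l+1$ in $I$, it equals $\{p_kB_k\cdots B_{l-2}q_{l-1},p_lq_l\}$. If
$k=l+1$, its weight is some $a\delta$, and by the equations of $\Zd$ it equals
$\Tr E_{l+1}\Pi_{l+1}^a-\Tr E_l\Pi_l^a$. Next, moving a letter $E$ past a letter
$B$ changes a path by a product of two shorter paths. So modulo $\mathcal P$ a
path with $s$ letters $E$ is proportional to the bracket of $\Tr E_l^{s+1}$ with
a path without them. Thus all paths lie in $\mathcal P$.

Finally, moving $E$ past $B$ changes a trace by a path. So all traces lie in
$\mathcal P$ as well.
\end{proof}

\subsection{Symbols}
We filter $\CD$ by the degree of rational functions and by $\deg y_{l,r}=2$. Then
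$\Phi$ is a filtered map, and $\gr\CD$ is a subring of the commutative domain
$\BC(w)[\bar y_{l,r}]$. We embed $\BC[\Zd]$ into the same domain by setting
\begin{equation}
\label{slice}
E_l=\operatorname{diag}(w_{l,r}),\qquad
B_{l,rs}=-\frac{q_{l,r}\,p_{l+1,s}}{w_{l,r}-w_{l+1,s}},\qquad
\bar y_{l,r}=p_{l,r}q_{l,r}.
\end{equation}
This is injective because $\Zd$ is reduced and irreducible. So the symbols of
elements of $\CD$ and of $\Yd$ can be compared. The images of each generator
$A_{l,r}$, $e_{l,r}$ under $\Phi\pi$ and under $\varphi$ have the same symbol.

\begin{prop}
\label{iota}
For all $\ud$ and $\um$ there is an isomorphism $\iota:\Yd\to\CA_\ud$ which
preserves degrees and symbols, such that $\iota\varphi=\Phi\pi$ and
$\iota(\sigma_k)=(-1)^{nk}\Phi(K_{k\delta})$.
\end{prop}

\begin{proof}
First let $\beta$ be non-exceptional. By Proposition~\ref{trunc} there is a
homomorphism $\rho:\CA_\ud\to\Yd$ with $\rho\Phi\pi=\varphi$. We show that it
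preserves symbols.

Let $M_1,M_2,\ldots$ be the ordered monomials of weight $m$ in the
$\Phi(e_{l,s})$, $0\le s<d_l$. Their symbols are the monomials in
$\sum_rw_{l,r}^s\bar y_{l,r}$, and these are linearly independent over $\BC(w)$.
The $M_a$ are as many as the $T^\nu$ of weight $m$. So they form a basis, over
$\BC(w)$, of the weight $m$ part of $\CD$. The elements of $\CA_\ud$ are invariant
under permutations of the indices $r$. Hence each $Z\in\CA_\ud$ of weight $m$
satisfies an equation
$$gZ=\sum_a g_aM_a,\qquad g,g_a\in\Phi(\CY^0),\quad g\ne0 .$$
By the linear independence, the right hand side and its image under $\rho$ have
the same symbol. Symbols lie in a domain, so the same holds for $Z$. In
particular, $\rho$ is injective.

The component of degree $nk$ of $\Phi(K_{k\delta})$ is
$$\sum_\Gamma\ \prod_l\
\frac{\prod_{r\ne s\in\Gamma_l}(w_{l,r}-w_{l,s})\ \prod_{r\in\Gamma_l}\bar y_{l,r}}
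{\prod_{r\in\Gamma_l,\,s\in\Gamma_{l+1}}(w_{l,r}-w_{l+1,s})} .$$
By~\eqref{slice} and the Cauchy determinant formula this equals
$(-1)^{nk}\sum_\Gamma\prod_l\det(B_l)_{\Gamma_l,\Gamma_{l+1}}=(-1)^{nk}\sigma_k$.
A nonzero element of $\Yd$ of weight $m$ has degree at least $|m|$. Hence
$\rho\Phi(K_{k\delta})=(-1)^{nk}\sigma_k$ exactly. By Lemma~\ref{poisson}, the
symbols of the elements of $\rho(\CA_\ud)$ span $\BC[\Zd]$. So $\rho$ is
bijective, and we put $\iota=\rho^{-1}$.

We pass to exceptional $\beta$ by continuity. By Lemma~\ref{poisson} we can
choose formal products $\eta_a$ of iterated commutators of the letters $A_{l,r}$,
$e_{l,r}$, $K_\delta$ whose Poisson counterparts form a homogeneous basis of
$\BC[\Zd]$. Here $K_\delta$ stands for $(-1)^n\sigma_1$. Let
$\eta'_a\in\Yd$ and $\eta''_a\in\CA_\ud$ be the values of $\eta_a$.

For every $\um$ the $\eta'_a$ form a basis of $\Yd$. Take an element of $U^G$
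which depends polynomially on $\um$. Its coordinates in this basis are
polynomials in $\um$, by induction on the degree. The operators $\eta''_a$ depend
polynomially on $\beta$. Define a linear map by $\iota(\eta'_a)=\eta''_a$ for all
$\um$. For non-exceptional $\beta$ this is the map constructed above. Therefore,
for every $\um$, it is multiplicative, satisfies the two stated formulas, and
preserves degrees and symbols. In particular, it is injective.

Finally, $\Phi(K_mf)$ depends polynomially on $\beta$. For non-exceptional $\beta$
it lies in the span of the finitely many $\eta''_a$ of degree at most
$\deg K_mf$. These are linearly independent for every $\beta$, so $\Phi(K_mf)$
lies in their span for every $\beta$. Thus $\iota$ is onto.
\end{proof}

\section{Exceptional parameters and the classical limit}
\label{proofs}

\subsection{Proof of Theorem~\ref{main}.a)}
\label{proofa}
For $\beta\ne\pm n/2$ combine Propositions~\ref{trunc} and~\ref{iota}.

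Suppose that some $d_l$ vanishes, say $d_0=0$. Then $A_0(u)=1$ modulo $J_\ud$,
so $e_{0,r}\in J_\ud$ by~\eqref{Y0}. Shift $x$ and $u$ by $l\beta/n$ in the color
$l$, for $1\le l\le n-1$. The remaining generators and relations become those of
the Borel Yangian of $\mathfrak{sl}_n$. After this shift neither $\hY/J_\ud$, nor
$\Yd$, nor $\bar\varphi$ depends on $\mu_0$. So we may choose $\mu_0$ to make
$\beta$ non-exceptional.

If $\um=0$ and all $d_l$ are positive, then $\beta\ge n$, which is not
exceptional. \qed

\subsection{Proof of Theorem~\ref{main}.b)}
\label{proofb}
By Proposition~\ref{iota} we may replace $\varphi$ by $\Phi\pi$. We work in weight
$\delta$, and write $x_l=x_{l,1}$, $z_l=x_l-x_{l+1}$. The $\Lambda_\delta$-module
$\CF_\delta$ is free, with a basis formed by the words which contain each
$e_{l,0}$ once. The map $\pi$ takes a word to a product over $l\in I$. The $l$-th
factor is $z_l-t_1$ if $e_{l,0}$ precedes $e_{l+1,0}$, and $z_l+t_2$ otherwise.
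Both kinds of factors occur in every word.

Let $t_1=0$, so $t_2=1$. Then all elements of $\pi(\CF_\delta)$ vanish at $x=0$.
So for an element of $\Phi\pi(\hY)$ of weight $\delta$, the coefficient of each
$y^{[\nu]}$ is a polynomial vanishing at $w=0$. For $\Phi(K_\delta)$ these
coefficients equal $1$, and there is at least one of them because all $d_l$ are
positive. Hence $\bar\varphi$ is not surjective.

Let $W_k=e_{k,0}e_{k-1,0}\cdots e_{k-n+1,0}$. Then
$\pi(W_k)=z_k\prod_{l\ne k}(z_l+1)$. Since $\sum z_k=0$, the element
$$\kappa=\sum_{k\in I}(1+z_k)\cdot W_k$$
lies in $\Ker\pi$. We show that it is nonzero in $\hY/J_\ud$. Let $\ell$ be the
linear form on $\CY^0\otimes\CF_\delta$ which takes the coefficient of $W_0$ and
evaluates it at $x_l=0$, $A_{l,r}=0$. Then $\ell(\kappa)=1$.

Only~\eqref{Y2} contributes to $\CI$ in weight $\delta$. The word $W_0$ enters
such a relation through two neighboring letters $e_{l+1,0}e_{l,0}$. Its
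coefficient is then divisible by $\zeta_{l,l+1}(z_l)$, hence by $z_l$. So $\ell$
descends to $\hY$.

The weight $\delta$ part of $J_\ud$ is spanned by the polar coefficients of the
series $aFA_l(u)F'$, where $a\in\CY^0$ and $FF'\in\CY^+_\delta$. By~\eqref{Y0},
$\ell$ takes such a series to a scalar multiple of $u^{d_l}$ or of
$u^{d_l-1}(u+1)$. These are polynomials, so $\ell$ vanishes on $J_\ud$. Hence
$\bar\varphi$ is not injective.

For $t_2=0$ the argument is the same, with $W_k=e_{k+1,0}\cdots e_{k+n,0}$ and
$\kappa=\sum_k(1-z_k)\cdot W_k$. \qed

\subsection{Proof of Theorem~\ref{all}}
\label{proofall}
Put $\widehat\varphi=\iota^{-1}\Phi$. By Proposition~\ref{iota} it is a filtered
surjection with the stated values, and $\Ker\widehat\varphi=\Ker\Phi$.

a) By~\eqref{H} and~\eqref{capelli} we have
$\widehat\varphi(x_{i,1}K_\delta)=(-1)^n\Tr\tE_i\Pi_i$. The commutator with
$\Tr\tE_i\Pi_i$ is a derivation of the ring of polynomials in the entries of the
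$B_l$. It takes $\Tr\Pi_0^k$ to $k\Tr\Pi_0^{k+1}$. So on symmetric functions of
the eigenvalues $\xi_a$ of $\Pi_0$ it acts as $\sum\xi_a^2\,\partial/\partial\xi_a$,
and it takes $\sigma_{k-1}$ to $\sigma_1\sigma_{k-1}-k\sigma_k$.

The algebra $\CS$ depends only on $\beta$, and $\Phi$ is injective on $\CS_m$
when $\ud\ge m$. Taking a large degree and any $\um$ with the given $\beta$, we
obtain the following identities in $\CS$:
\begin{equation}
\label{star}
[K_\delta,K_{(k-1)\delta}]=0,\qquad
kK_{k\delta}=K_\delta*K_{(k-1)\delta}-[x_{i,1}K_\delta,K_{(k-1)\delta}].
\end{equation}

Now let $m\notin\BZ\delta$. The colors $j$ with $m_j$ maximal form a proper subset
of the cycle $I$, and at least two edges leave it. So the numbers $c_j(m)$ for
these colors are nonnegative and add up to at least $2$. Hence
\begin{equation}
\label{level}
\text{for every }i\text{ there is }j\text{ such that }c_j(m)>\delta_{ij}.
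\end{equation}
For such $j$, Lemma~\ref{res} with $\phi=x^{c_j(m)-1}$ expresses $K_m$ through
$K_{m-\alpha_j}$ and the $e_{j,r}$. Together with~\eqref{star} and~\eqref{H} this
shows, by induction on $|m|$, that $\pi(\hY)$ and $K_\delta$ generate $\hS$. The
second assertion follows from Proposition~\ref{iso} and from~\ref{proofb}.

b) Fix $i$ and write $C_m=\langle K_m\rangle_i$. By~\eqref{lr} and~\eqref{star},
\begin{equation}
\label{rec1}
k\,C_{k\delta}=[K_\delta,C_{(k-1)\delta}].
\end{equation}
For $m\notin\BZ\delta$ take $j$ as in~\eqref{level}, and put
$a=c_j(m)-\delta_{ij}-1\ge0$. The series $z^a(u+1-z)^{\delta_{ij}}h_j(z)$ begins
with $\pm z^{-1}$. So~\eqref{key} reads
\begin{equation}
\label{rec2}
\pm C_m=[e_{j,a},C_{m-\alpha_j}]-C_{m-\alpha_j}\,e_j\big((x+1)^a-x^a\big).
\end{equation}
By induction on $|m|$, the polar coefficients of every $C_m$ lie in $J_\ud$.
By~\eqref{H} the same is true of every $\langle K_mf\rangle_i$.
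Proposition~\ref{fmo} now gives $\Ker\Phi=J_\ud$.

c) The Poisson homomorphism $\gr\widehat\varphi$ is onto by Lemma~\ref{poisson}.
Hence $\widehat\varphi$ is onto in each filtration degree, and
$\Ker\gr\widehat\varphi=\gr J_\ud$. This is a Poisson ideal. It contains the
Poisson ideal $\mathfrak J$ generated by the symbols of $A_{l,r}$, $r\ge d_l$.

For the opposite inclusion we use the degree bound in Proposition~\ref{fmo}. By
this bound it is enough to show that $\mathfrak J$ contains the symbols of the
polar coefficients of $\langle K_mf\rangle_i$, for homogeneous $f$. Since
$\deg H_{l,k}=k+1$, Poisson brackets with the symbols of the $H_{l,k}$ reduce
this to $f=1$.

Give $u$ degree $1$, and denote symbols by a bar. We have
$$\deg C_m=d_i-m_i+|m|+\sum_l(m_l^2-m_lm_{l+1}),\quad
\deg K_\delta=n,\quad \deg e_{j,a}=a+2 .$$
So $\deg C_{k\delta}-\deg C_{(k-1)\delta}=n-1$, and in~\eqref{rec2}
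$\deg C_m-\deg C_{m-\alpha_j}=a+1$. The top degree parts of~\eqref{rec1}
and~\eqref{rec2} are therefore
$$k\,\bar C_{k\delta}=\{\bar K_\delta,\bar C_{(k-1)\delta}\},\qquad
\pm\bar C_m=\{\bar e_{j,a},\bar C_{m-\alpha_j}\}-a\,\bar C_{m-\alpha_j}\,\bar e_{j,a-1}.$$
By induction on $|m|$, the polar coefficients of all $\bar C_m$ lie in
$\mathfrak J$. \qed

\end{document}
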